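\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title{\bf On the best constant in the Strichartz inequality for hyperbolic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the best constant in the Strichartz inequality for
$$
i\partial_t u+\frac12\Big(\sum_{j\le k}\partial_j^2-\sum_{j>k}\partial_j^2\Big)u=0\quad\mbox{in }\R\times\R^d .
$$
For $0<k<d$, Gaussians are known not to be maximizers. We prove that they miss the best constant by a factor of at most $1+O((\log d)^2/d)$, uniformly in $k$. When $k$ and $d-k$ are comparable, the relative gap lies between $c/d$ and $C(\log d)/d$. For $k=d$ we obtain the upper bound with an additional weight on the datum, raised to the power $1/(d+1)$. The exact constants are not determined.
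\end{abstract}

\section{Introduction and main results}

Let $q=2+4/d$. Strichartz \cite{St} proved that
\begin{equation}\label{Str}
\int_{\R}\int_{\R^d}|e^{it\Delta/2}f|^{q}\,dx\,dt\le C\,|f|_2^{q}.
\end{equation}
Foschi \cite{Fo} and Hundertmark and Zharnitsky \cite{HZ} showed that Gaussians give the best constant for $d=1,2$, and the same is conjectured in every dimension. By a theorem of Frank, Lieb and Sabin \cite{FLS}, the conjecture implies that the endpoint Stein--Tomas inequality has maximizers. Gon\c{c}alves and Negro \cite{GN} proved that Gaussians are local maximizers for all $d$. For certain mixed norms even this fails, as Gon\c{c}alves, Negro and Oliveira e Silva \cite{GNO} recently found.

This paper concerns the equation of arbitrary signature
\begin{equation}\label{HSE}
i\partial_tu+\tfrac12\Delta_{k,n}u=0,\qquad u(0)=f,\qquad
\Delta_{k,n}=\sum_{j=1}^{k}\partial_j^2-\sum_{j=k+1}^{k+n}\partial_j^2 ,
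\end{equation}
where $k+n=d$. Reversing time, we may assume $k\ge n$. The best constant is
$$
S_{k,n}:=\sup_{|f|_2=1}\int_{\R}\int_{\R^d}|e^{it\Delta_{k,n}/2}f|^{q}\,dx\,dt .
$$
In every signature the Gaussian $\pi^{-d/4}e^{-|x|^2/2}$ gives the value
$$
G_d:=\Big(\frac{d}{d+2}\Big)^{d/2}.
$$
Dodson, Marzuola, Pausader and Spirn \cite{DMPS} proved that $S_{1,1}$ is attained. Carneiro, Oliveira and Sousa \cite{COS} proved that Gaussians are never maximizers when $n\ge1$. To our knowledge, no value $S_{k,n}$ with $n\geq1$ is known. We ask how large $S_{k,n}/G_d$ can be.

We use two classical sharp inequalities. Put
$$
\gamma_r:=\big|\pi^{-1/4}e^{-x^2/2}\big|_{L^r(\R)}=\pi^{-1/4}(2\pi/r)^{1/(2r)} .
$$
We write $\langle\,\cdot\,\rangle$ for the mean over $s\in\R/\pi\mathbb Z$, and $\langle\!\langle\,\cdot\,\rangle\!\rangle$ for the mean over two such variables $s,s'$. Set
$$
\sigma:=|\sin(s-s')|,\qquad
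M_\mu:=\av{|\sin s|^{\mu}}=\frac{\Gamma(\frac{\mu+1}2)}{\sqrt\pi\,\Gamma(\frac\mu2+1)} .
$$

\begin{Prop}\label{HY}
{\rm(Sharp Hausdorff--Young inequality, \cite{Be}.)} For $r\ge2$ the unitary Fourier transform on $\R^n$ satisfies $|\hat f|_r\le(\gamma_r/\gamma_{r'})^n|f|_{r'}$.
\end{Prop}

\begin{Prop}\label{HLS}
{\rm(Sharp Hardy--Littlewood--Sobolev inequality on the circle, \cite{L1}.)} For $0<\lambda<1$ and $g\ge0$,
$$
\langle\!\langle\sigma^{-\lambda}(g(s)g(s'))^{1-\lambda/2}\rangle\!\rangle\le M_{-\lambda}\langle g\rangle^{2-\lambda}.
$$
\end{Prop}

Our results are the following two theorems.

\begin{thm}\label{main}
Let $k\ge n\ge1$ and $d=k+n$. Then
\begin{equation}\label{two}
1+\frac{kn}{3(d+2)^3}\ \le\ \frac{S_{k,n}}{G_d}\ \le\ (d+2)^{\frac1d\left(2+4\log\frac d{2n}\right)} .
\end{equation}
If $k=n$, the right side may be replaced by $(d+2)^{1/d}$.
\end{thm}

Thus $S_{k,n}/G_d=1+O((\log d)^2/d)$ for every indefinite signature, including $(d-1,1)$. If $n\ge\delta d$ for a fixed $\delta>0$, then
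$$
\frac{c_\delta}{d}\le \frac{S_{k,n}}{G_d}-1\le \frac{C_\delta\log d}{d},
$$
so the order of the gap is determined up to one logarithm.

\begin{thm}\label{ell}
Let $d\ge3$, $\Lambda_d=(d+2)^{(2+4\log d)/d}$, and $f\in L^2(\R^d)$ with $|f|_2=1$.\\
(i) If $H=\frac12(-\Delta+|x|^2)$ and $p=2+\frac2{d+1}$, then
$$
\av{|e^{-isH}f|_q^{p}}^{q/p}\le\Lambda_d\,\gamma_q^{dq}.
$$
For the ground state of $H$ the left side equals $\gamma_q^{dq}$.\\
(ii) If $xf,\nabla f\in L^2$, then
$$
\int_{\R}\int_{\R^d}|e^{it\Delta/2}f|^{q}\,dx\,dt\le \Lambda_d\,G_d\,\big(18\,|xf|_2|\nabla f|_2\big)^{\frac1{d+1}} .
$$
\end{thm}

These results fall short of determining $S_{k,n}$, and they do not prove the Gaussian conjecture for \eqref{Str}. Part (ii) gives the conjectured constant up to a factor $1+O((\log d)^2/d)$ for all normalized data with $|xf|_2|\nabla f|_2\le d^{\log d}$. We have not been able to remove the weight.

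The proof is an induction on the signature. A partial Fourier transform turns $n$ positive and $n$ negative directions into classical transport. Along each classical trajectory we choose a new time variable, by means of a strengthened reversed Hardy--Littlewood--Sobolev inequality. After this choice, the remaining $k-n$ directions have to be estimated only with a time exponent below the scale-invariant one. This leaves room to attach at least $4n/3$ new negative directions, and the process ends after $O(\log d)$ steps.

Several ingredients are borrowed. The passage from the hyperbolic equation to transport is the Wigner transform; see for instance \cite{CDP}. Lieb \cite{L2} used a window function together with Proposition \ref{HY}. The two-time change of variables \eqref{BP} goes back to Blaschke and Petkantschin, and was applied to $k$-plane transforms by Drury \cite{Dr}. Sharp endpoint constants for those transforms are due to Christ \cite{Ch} and Drouot \cite{Do}. The centering in Lemma \ref{center} is Hersch's device \cite{He}.

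From now on $d\ge2$ and $q=2+4/d$ are fixed, while the signature and the number of variables change. We write $|\cdot|_r$ for the $L^r$ norm in space and put
$$
\vr:=\frac1{d+4},\qquad q'=2(d+2)\vr,\qquad p_D:=\frac{2(d+2)}{D}\quad(D>0).
$$
Note that $p_d=q$.

Section 2 collects the symmetries and the inequalities on the circle. Section 3 proves the inductive step and treats $k=n$. Section 4 carries out the iteration. Section 5 proves Theorem \ref{ell}, and Section 6 proves the lower bound in \eqref{two}.

\section{Preliminary results}

On $\R^k\times\R^n$, with variables $(x_+,x_-)$, let
$$
H_{k,n}=\tfrac12\big(-\Delta_{k,n}+|x_+|^2-|x_-|^2\big).
$$
The lens transform (see \cite{Ta}), applied in each coordinate, gives
\begin{equation}\label{lens}
|e^{i(\tan s)\Delta_{k,n}/2}f|_q=(\cos s)^{2/p_{k+n}}\,|e^{-isH_{k,n}}f|_q,\qquad |s|<\pi/2 .
\end{equation}
The norm on the right is $\pi$-periodic in $s$. For $k+n\ge1$ define
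$$
A(k,n):=\gamma_q^{-(k+n)}\sup_{|f|_2=1}\av{|e^{-isH_{k,n}}f|_q^{\,p_{k+n}}}^{1/p_{k+n}},
$$
and put $A(0,0)=1$. A function of zero variables is a number, and all its norms equal its modulus. Since $\pi\gamma_q^{dq}=G_d$, formula \eqref{lens} yields
\begin{equation}\label{SA}
S_{k,n}=G_d\,A(k,n)^q\qquad\mbox{when }k+n=d .
\end{equation}

The maps $\phi$ defined by $\tan\phi(s)=a\tan s+b$, with $a>0$ and $b\in\R$, form a group of diffeomorphisms of $\R/\pi\mathbb Z$. Let $\mathcal P$ be the set of their derivatives $P=\phi'$. Then $\langle P\rangle=1$ and
\begin{equation}\label{mob}
|\sin(\phi(s)-\phi(s'))|=\sigma\sqrt{P(s)P(s')} .
\end{equation}
Moreover, $1/P=a^{-1}\big(\cos^2s+(a\sin s+b\cos s)^2\big)$ runs through all positive quadratic forms of determinant one in $(\cos s,\sin s)$. Hence $\mathcal P$ consists of the functions
\begin{equation}\label{poisson}
P(s)=\big(\cosh\tau+\sinh\tau\cos2(s-s_0)\big)^{-1},\qquad \tau,s_0\in\R .
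\end{equation}

\begin{lem}\label{attach}
Let $\ell\ge1$ and $j\ge0$ be integers, or let $\ell=j=0$. Let $\nu>0$ with $\nu\ge j$, and $p=p_{\ell+\nu}$. For every $P\in\mathcal P$, the function $v(s)=e^{-isH_{\ell,0}}f$ satisfies
$$
\av{|v|_q^{p}\,P^{\nu/(\ell+\nu)}}^{1/p}\le A(\ell,j)\,\gamma_q^{\ell}\,|f|_2 .
$$
\end{lem}

\begin{proof}
For $\ell=0$ this follows from $\langle P\rangle=1$. Let $\ell\geq1$, and suppose first that $P=1$. With $\psi=\pi^{-j/4}e^{-|x_-|^2/2}$ on $\R^j$ we have
$$
|e^{-isH_{\ell,j}}(f\otimes\psi)|_q=\gamma_q^j\,|v(s)|_q .
$$
Since $p\le p_{\ell+j}$, the claim follows from H\"older's inequality and the definition of $A(\ell,j)$.

For general $P=\phi'$, with parameters $a,b$, put
$$
\tilde f=e^{-ib\Delta/2}\big[a^{-\ell/4}f(\cdot/\sqrt a)\big],\qquad \tilde v(s)=e^{-isH_{\ell,0}}\tilde f .
$$
Then $|\tilde f|_2=|f|_2$ and $|e^{i(at+b)\Delta/2}\tilde f|_q=a^{-1/p_\ell}|e^{it\Delta/2}f|_q$. Because $P=a\cos^2\phi/\cos^2s$, formula \eqref{lens} gives
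$$
|v(s)|_q=P(s)^{1/p_\ell}\,|\tilde v(\phi(s))|_q .
$$
As $p/p_\ell=\ell/(\ell+\nu)$, we get $\langle|v|_q^pP^{\nu/(\ell+\nu)}\rangle=\langle|\tilde v|_q^p\rangle$, and the first case applies.
\end{proof}

For $m\ge0$ on the circle define
$$
I_\mu(m):=\langle\!\langle\sigma^{\mu}\,(m(s)m(s'))^{1+\mu/2}\rangle\!\rangle .
$$
By \eqref{mob}, $I_\mu$ is invariant under $m\mapsto(m\circ\phi)\phi'$. The sharp reversed Hardy--Littlewood--Sobolev inequality of Dou and Zhu \cite{DZ} gives $\langle m\rangle^{\mu+2}\le I_\mu(m)/M_\mu$. This compares the exponents $0$ and $\mu$. We need to compare any two exponents.

\begin{lem}\label{mono}
For bounded $m\ge0$, the quantity $\big(I_\mu(m)/M_\mu\big)^{1/(\mu+2)}$ is nondecreasing in $\mu\in[0,\infty)$.
\end{lem}

\begin{proof}
Assume $m$ is not zero almost everywhere. The function $\Phi(\zeta)=I_{\zeta-1}(m)/M_{\zeta-1}$ is holomorphic for $\operatorname{Re}\zeta>0$. The beta integral gives
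$$
\frac{\av{|\sin s|^{\zeta-1}e^{2ijs}}}{M_{\zeta-1}}=\beta_j(\zeta):=\prod_{l=0}^{|j|-1}\frac{2l+1-\zeta}{2l+1+\zeta}.
$$
These are the eigenvalues of the Knapp--Stein intertwining operator \cite{KS}, and $|\beta_j(\zeta)|\le1$ for $\operatorname{Re}\zeta\ge0$. If $w_j(\zeta)$ are the Fourier coefficients of $m^{(1+\zeta)/2}$, then $\Phi=\sum_j\beta_jw_jw_{-j}$. Hence $\Phi$ extends continuously to $\operatorname{Re}\zeta\ge0$, and Parseval's identity gives
\begin{equation}\label{bd}
|\Phi(\zeta)|\le\av{m^{1+\operatorname{Re}\zeta}} .
\end{equation}

Fix $1\le a<b<c$. Since $M_{\zeta-1}M_\zeta=2/(\pi\zeta)$,
$$
E(\zeta):=\frac{1}{M_{\zeta-1}(\zeta^2-a^2)(\zeta^2-b^2)}
=\frac\pi2\,M_\zeta\cdot\frac{\zeta}{\zeta^2-a^2}\cdot\frac1{\zeta^2-b^2}.
$$
For $\operatorname{Re}\zeta>b$, the last three factors are Laplace transforms of positive measures on $[0,\infty)$. These measures are the distribution of $-\log|\sin s|$, $\cosh(ay)\,dy$ and $b^{-1}\sinh(by)\,dy$. So $E$ is the Laplace transform of a continuous function $R\ge0$ on $\R$ that vanishes on $(-\infty,0]$.

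On the line $\operatorname{Re}\zeta=c$ we have $E(\zeta)=O(|\zeta|^{-3})$. Laplace inversion and Fubini's theorem give
$$
\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{\Phi(\zeta)\,d\zeta}{(\zeta^2-a^2)(\zeta^2-b^2)}
=\Big\langle\!\!\Big\langle\frac{\sqrt{m(s)m(s')}}{\sigma}\,R\Big(\log\big(\sigma\sqrt{m(s)m(s')}\big)\Big)\Big\rangle\!\!\Big\rangle\ge0,
$$
where the integrand on the right is zero when $\sigma m(s)m(s')=0$.

By \eqref{bd} we may move the contour to the imaginary axis. There the integral has modulus at most
$$
\frac{\langle m\rangle}{2\pi}\int_\R\frac{d\tau}{(a^2+\tau^2)(b^2+\tau^2)}=\frac{\langle m\rangle}{2ab(a+b)} .
$$
The residues at $a$ and $b$ add up to $\frac1{2(b^2-a^2)}\big(\frac{\Phi(b)}b-\frac{\Phi(a)}a\big)$. Therefore
\begin{equation}\label{three}
\Phi(a)\le\frac ab\,\Phi(b)+\Big(1-\frac ab\Big)\langle m\rangle .
\end{equation}
Multiply $m$ by a constant so that $\Phi(b)=1$. Since $\Phi(1)=\langle m\rangle^2$, the case $a=1$ of \eqref{three} gives $\langle m\rangle\le1$. Then \eqref{three} gives $\Phi(a)\le1$ for all $1\le a<b$. By homogeneity this is the assertion.
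\end{proof}

For $\mu\in\{\frac12,1,2,3,\dots\}$ we set $c_\mu=\min\{\frac12,M_\mu\}$. We define $\kappa_\mu$ and $\nu_\mu=2(\mu+2)(1-1/\kappa_\mu)$ by the table
$$
\begin{array}{c|ccccc}
\mu&\frac12&1&2&3&\ge4\\[2pt]\hline
\rule{0pt}{11pt}\kappa_\mu&\frac54&\frac32&2&2&3\\[3pt]
\nu_\mu&1&2&4&5&\frac43(\mu+2)
\end{array}
$$
Since $M_n^2\ge M_nM_{n+1}=\frac2{\pi(n+1)}$, for every integer $n\ge1$ we have
\begin{equation}\label{num}
c_n^{-2}\le2(n+1),\qquad \tfrac43n\le\lfloor\nu_n\rfloor\le2n .
\end{equation}

\begin{lem}\label{center}
Let $\mu$ be as above and $\kappa=\kappa_\mu$. For every bounded $m\ge0$ there is $P\in\mathcal P$ such that
$$
\av{m^{\kappa}P^{1-\kappa}}^{(\mu+2)/\kappa}\le I_\mu(m)/c_\mu .
$$
\end{lem}

\begin{proof}
Assume $m$ is not zero almost everywhere. By \eqref{poisson} and Fatou's lemma, $\langle m^\kappa P^{1-\kappa}\rangle\to\infty$ as $|\tau|\to\infty$. So this quantity has a minimizer $P=\phi'$.

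Write $m=(\tilde m\circ\phi)P$. Then $I_\mu(\tilde m)=I_\mu(m)$, and for every $\phi_1$ in the group
$$
\av{\tilde m^\kappa(\phi_1')^{1-\kappa}}=\av{m^\kappa\big((\phi_1\circ\phi)'\big)^{1-\kappa}}.
$$
We may therefore assume that the minimizer is $P=1$. Differentiating in $\tau$ at $\tau=0$, we find that $w=m^\kappa$ satisfies $\langle we^{2is}\rangle=0$. Now
$$
\sin^2\theta=\tfrac12-\tfrac12\cos2\theta,\qquad
\sin^4\theta=\tfrac38-\tfrac12\cos2\theta+\tfrac18\cos4\theta ,
$$
and so
\begin{equation}\label{c24}
\langle\!\langle\sigma^2w(s)w(s')\rangle\!\rangle=M_2\langle w\rangle^2,\qquad
\langle\!\langle\sigma^4w(s)w(s')\rangle\!\rangle\ge M_4\langle w\rangle^2 .
\end{equation}

If $\mu\le2$, then $\kappa=1+\mu/2$ and $\sigma^\mu\ge\sigma^2$. Hence $I_\mu(m)\ge\frac12\langle m^\kappa\rangle^2$, as required.

If $\mu\ge3$, put $\mu_0=2\kappa-2\in\{2,4\}$, so that $\mu_0\le\mu$. By \eqref{c24} and Lemma \ref{mono},
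$$
\langle m^\kappa\rangle^{1/\kappa}\le\big(I_{\mu_0}(m)/M_{\mu_0}\big)^{1/(\mu_0+2)}\le\big(I_\mu(m)/M_\mu\big)^{1/(\mu+2)} .
$$
This is the claim, since $c_\mu=M_\mu$ in this case.
\end{proof}

\section{The case $k=n$}

We first prove the inductive step for general signatures. The case $k=n$ needs only one application of it. We begin with the estimate along a single trajectory.

\begin{lem}\label{line}
Let $\mu\in\{\frac12,1,2,\dots\}$. Let $\ell,j$ be as in Lemma \ref{attach}, with $j\le\nu_\mu$ and $\delta:=d-\ell-2\mu\ge0$. If $v(s)=e^{-isH_{\ell,0}}f$, $g,m\ge0$ and $\langle g\rangle=1$, then
$$
\av{|v|_q^{q'}\,g^{\delta\vr}\,m^{2(\mu+2)\vr}}\le\big(A(\ell,j)\gamma_q^\ell|f|_2\big)^{q'}\big(I_\mu(m)/c_\mu\big)^{2\vr}.
$$
\end{lem}

\begin{proof}
By monotone convergence we may assume that $m$ is bounded. Write $\kappa=\kappa_\mu$, $\nu=\nu_\mu$, $p=p_{\ell+\nu}$, and take $P$ from Lemma \ref{center}. The function on the left equals
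$$
\big(|v|_q^{p}P^{\nu/(\ell+\nu)}\big)^{(\ell+\nu)\vr}\cdot g^{\delta\vr}\cdot\big(m^\kappa P^{1-\kappa}\big)^{2(\mu+2)\vr/\kappa},
$$
because $p(\ell+\nu)\vr=q'$ and the powers of $P$ cancel. The three exponents add up to $(\ell+\delta+2\mu+4)\vr=1$. Apply H\"older's inequality. Then use Lemma \ref{attach} for the first factor and Lemma \ref{center} for the third.
\end{proof}

Let $k\ge n\ge1$ and $\ell=k-n$. Split the positive variables as $x_+=(x_1,z)\in\R^n\times\R^\ell$, and put
$$
x=(x_1+x_-)/\sqrt2,\qquad y=(x_1-x_-)/\sqrt2 .
$$
Let $\hat f(x,\xi,z)$ be the unitary Fourier transform of $f$ in $y$. For $Z=(X,\Xi)\in\R^{2n}$ set
$$
v_Z(s)=e^{-isH_{\ell,0}}\hat f(Z,\cdot),\qquad\mbox{so that}\qquad \int_{\R^{2n}}|v_Z(0)|_2^2\,dZ=|f|_2^2 .
$$
Given probability densities $\varrho(s,\cdot)$ on $\R^n$, write $\varrho_Z(s)=\varrho(s,X\cos s+\Xi\sin s)$. The linear map $Z\mapsto(X\cos s+\Xi\sin s,\ X\cos s'+\Xi\sin s')$ has Jacobian $\sigma^n$. Hence
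\begin{equation}\label{BP}
\int_{\R^{2n}}\varrho_Z(s)\varrho_Z(s')\,dZ=\sigma^{-n}.
\end{equation}

\begin{lem}\label{dual}
Let $k\ge n\ge1$ and $D=k+n\le d+1$. Then
$$
\big(\gamma_q^{\ell}A(k,n)\big)^{q'}\le\sup\int_{\R^{2n}}\av{|v_Z|_q^{q'}\,g^{(d+4-D)\vr}\,\varrho_Z^{4\vr}}\,dZ .
$$
The supremum is over $|f|_2=1$, functions $g\ge0$ with $\langle g\rangle=1$, and measurable families of probability densities $\varrho(s,\cdot)$.
\end{lem}

\begin{proof}
In the new variables $H_{k,n}=-\nabla_x\cdot\nabla_y+x\cdot y+H_{\ell,0}$. The Fourier transform in $y$ turns the first two terms into $-i(\xi\cdot\nabla_x-x\cdot\nabla_\xi)$, which generates a rotation. Thus $u(s)=e^{-isH_{k,n}}f$ satisfies
$$
\hat u(s,x,\xi,\cdot)=v_Z(s),\qquad x=X\cos s+\Xi\sin s,\quad \xi=-X\sin s+\Xi\cos s .
$$
Put $h(s,x)=\int|\hat u(s,x,\xi,\cdot)|_q^{q'}\,d\xi$. Apply Proposition \ref{HY} for each fixed $(x,z)$, and then Minkowski's inequality in $(\xi,z)$, which is allowed since $q\ge q'$. This gives
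$$
|u(s)|_q\le(\gamma_q/\gamma_{q'})^n\,|h(s)|_{q/q'}^{1/q'} .
$$
By the convexity of $t\log t$,
$$
4\log(\gamma_q\gamma_{q'})=\tfrac2q\log\tfrac2q+\tfrac2{q'}\log\tfrac2{q'}\ge0 .
$$
So $(\gamma_q/\gamma_{q'})^n\le\gamma_q^{2n}$. Also $q'/q=d\vr$ and $q'/p_D=D\vr<1$. Consequently
$$
\big(\gamma_q^\ell A(k,n)\big)^{q'}\le\sup_{|f|_2=1}\|h\|_{L^{1/(D\vr)}_sL^{1/(d\vr)}_x},
$$
with normalized measure in $s$.

By duality, the last norm is the supremum of $\langle\int hF\,dx\rangle$ over $F\ge0$ of norm one in $L_s^{1/(1-D\vr)}L_x^{1/(4\vr)}$. Every such $F$ has the form $g(s)^{1-D\vr}\varrho(s,x)^{4\vr}$, with $g$ and $\varrho$ as in the statement. The change of variables $(x,\xi)\mapsto Z$ preserves measure, and the lemma follows.
\end{proof}

\begin{Prop}\label{step}
Let $k\ge n\ge1$, $k+n\le d$ and $j=\min\{\lfloor\nu_n\rfloor,k-n\}$. Then
$$
A(k,n)^q\le(2n+2)^{1/d}\,A(k-n,j)^q .
$$
\end{Prop}

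\begin{proof}
Take $f,g,\varrho$ as in Lemma \ref{dual}, and define $m_Z$ by $m_Z^{1+n/2}=g\varrho_Z$. With $\delta=d-k-n\ge0$,
$$
g^{(d+4-k-n)\vr}\varrho_Z^{4\vr}=g^{\delta\vr}m_Z^{2(n+2)\vr}.
$$
By \eqref{BP},
$$
\int I_n(m_Z)\,dZ=\langle\!\langle g(s)g(s')\rangle\!\rangle=1 .
$$
Apply Lemma \ref{line} with $\mu=n$ for each $Z$. Then use H\"older's inequality in $Z$, noting that $q'/2+2\vr=1$. The integral in Lemma \ref{dual} is at most
$$
\big(A(\ell,j)\gamma_q^\ell\big)^{q'}c_n^{-2\vr}\int|v_Z(0)|_2^{q'}I_n(m_Z)^{2\vr}\,dZ
\le\big(A(\ell,j)\gamma_q^\ell\big)^{q'}c_n^{-2\vr}.
$$
Since $q/q'=1/(d\vr)$, we obtain $A(k,n)^q\le c_n^{-2/d}A(\ell,j)^q$. Now use \eqref{num}.
\end{proof}

\noindent{\bf Proof of the upper bound in Theorem \ref{main}: case $k=n$.}
Here $2n=d$ and $j=0$. Proposition \ref{step} and \eqref{SA} give $S_{n,n}\le(d+2)^{1/d}G_d$. \hfill$\Box$

\section{The case $k>n\ge1$}

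\noindent{\bf Proof of the upper bound in Theorem \ref{main}: case $k>n$.}
Start from $(k_0,n_0)=(k,n)$. As long as $k_i\ge n_i\ge1$, put
$$
k_{i+1}=k_i-n_i,\qquad n_{i+1}=\min\{\lfloor\nu_{n_i}\rfloor,\,k_{i+1}\}.
$$
Either $k_{i+1}\ge n_{i+1}\ge1$, or $(k_{i+1},n_{i+1})=(0,0)$. Since $k_i$ is strictly decreasing, we reach $(k_J,n_J)=(0,0)$ after a finite number $J\ge2$ of steps.

By \eqref{num}, $n_{i+1}\le2n_i$, and so $k_{i+1}+n_{i+1}\le k_i+n_i\le d$. Proposition \ref{step} therefore applies at every step, and $2n_i\le d$ throughout. Together with \eqref{SA} this gives
\begin{equation}\label{prod}
\frac{S_{k,n}}{G_d}\le\prod_{i=0}^{J-1}(2n_i+2)^{1/d}\le(d+2)^{J/d}.
\end{equation}

It remains to bound $J$. If $1\le i\le J-2$, then $n_i\ne k_i$, for otherwise the process would end at step $i+1$. Hence $n_i=\lfloor\nu_{n_{i-1}}\rfloor\ge\frac43n_{i-1}$ for these $i$. It follows that $(4/3)^{J-2}n\le n_{J-2}\le d/2$. Since $\log\frac43>\frac14$,
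$$
J\le2+4\log\frac d{2n}.
$$
Inserting this in \eqref{prod} gives the upper bound in \eqref{two}. \hfill$\Box$

\section{The case $n=0$}

Here there is no negative direction from which to start, so we attach one. This lowers the time exponent from $p_d$ to $p_{d+1}$, and is the source of the weight in Theorem \ref{ell}. The signature $(d,1)$ lies outside the range of Proposition \ref{step} and needs a separate first step.

\begin{lem}\label{first}
We have $A(d,1)^q\le16^{1/d}A(d-1,1)^q$.
\end{lem}

\begin{proof}
Use Lemma \ref{dual} with $(k,n)=(d,1)$, and define $m_Z$ by $m_Z^{5/4}=g^{3/4}\varrho_Z$. Then $g^{3\vr}\varrho_Z^{4\vr}=m_Z^{5\vr}$. By \eqref{BP} and Proposition \ref{HLS},
$$
\int I_{1/2}(m_Z)\,dZ=\langle\!\langle\sigma^{-1/2}(g(s)g(s'))^{3/4}\rangle\!\rangle\le M_{-1/2}\le2 .
$$
The last inequality follows from $\sin s\ge2s/\pi$ on $[0,\pi/2]$.

Apply Lemma \ref{line} with $\mu=\frac12$, $\ell=d-1$, $j=1$ and $\delta=0$, followed by H\"older's inequality in $Z$. As $c_{1/2}=\frac12$, we obtain $A(d,1)^{q'}\le4^{2\vr}A(d-1,1)^{q'}$. Raise this to the power $q/q'=1/(d\vr)$.
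\end{proof}

\noindent{\bf Proof of Theorem \ref{ell}.}
By Lemma \ref{first}, \eqref{SA} and the upper bound in \eqref{two},
$$
A(d,1)^q\le16^{1/d}(d+2)^{(2+4\log(d/2))/d}\le\Lambda_d ,
$$
since $(d+2)^{4\log2}\ge16$. Lemma \ref{attach} with $\ell=d$, $\nu=j=1$ and $P=1$ now gives (i).

Both sides of (ii) are invariant under dilations that preserve $|f|_2$. We may thus assume $|xf|_2=|\nabla f|_2$. Let
$$
v(s)=e^{-isH}f,\qquad N(s)=\gamma_q^{-dq}|v(s)|_q^q .
$$
The best Sobolev constant exceeds one for $d\ge3$ \cite{Tal}, so $|v|_{2d/(d-2)}\le|\nabla v|_2$. H\"older's inequality and conservation of mass and energy give
$$
|v(s)|_q^q\le|v(s)|_{2d/(d-2)}^2\le|\nabla v(s)|_2^2\le|\nabla f|_2^2+|xf|_2^2=2|xf|_2|\nabla f|_2 .
$$
Since $\gamma_q^{dq}=G_d/\pi\ge1/(\pi e)>1/9$, we have $N\le18|xf|_2|\nabla f|_2$. Part (i) states that $\langle N^{d/(d+1)}\rangle\le\Lambda_d^{d/(d+1)}$. Hence
$$
\langle N\rangle\le\Lambda_d\big(18|xf|_2|\nabla f|_2\big)^{1/(d+1)} .
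$$
By \eqref{lens}, the left side of (ii) equals $G_d\langle N\rangle$. \hfill$\Box$

\section{Nonoptimality of Gaussians}

We finish with a quantitative form, for the exponent $q$, of the theorem of Carneiro, Oliveira and Sousa \cite{COS}.

\medskip
\noindent{\bf Proof of the lower bound in Theorem \ref{main}.}
Let $\psi=\pi^{-d/4}e^{-|x|^2/2}$ and
$$
Y_+=\sqrt{2/k}\,\big(|x_+|^2-\tfrac k2\big),\qquad Y_-=\sqrt{2/n}\,\big(|x_-|^2-\tfrac n2\big).
$$
The functions $\psi$ and $Y_+Y_-\psi$ are orthonormal. The factor $Y_+$ raises the eigenvalue of $H_{k,n}$ by $2$, and $Y_-$ lowers it by $2$. So for real $t$ the function $f=(1+tY_+Y_-)\psi$ is an eigenfunction, and $|f|_2^2=1+t^2$.

Let $\mathbb E$ denote the mean with respect to the probability measure proportional to $\psi^q\,dx$. Put $\eta=1-2/q=2/(d+2)$. Under this measure $Y_+$ and $Y_-$ are independent, both have variance $(1-\eta)^2$, and their means are $-\eta\sqrt{k/2}$ and $-\eta\sqrt{n/2}$. Thus
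$$
b:=\mathbb E\,Y_+Y_-=\tfrac12\eta^2\sqrt{kn},\qquad \mathbb E\,Y_+^2Y_-^2\ge(1-\eta)^4\ge1-4\eta .
$$
By Jensen's inequality,
$$
A(k,n)^2\ge\frac{\big(\mathbb E|1+tY_+Y_-|^q\big)^{2/q}}{1+t^2}
\ge\frac{\mathbb E(1+tY_+Y_-)^2}{1+t^2}\ge1+\frac{2tb-4\eta t^2}{1+t^2}.
$$
Choose $t=b/(4\eta)=\eta\sqrt{kn}/8$, which is at most $1/8$. Then
$$
A(k,n)^2\ge1+\frac{kn}{2(1+t^2)(d+2)^3}\ge1+\frac{kn}{3(d+2)^3}.
$$
Since $q\ge2$, the lower bound in \eqref{two} follows from \eqref{SA}. \hfill$\Box$

\end{document}
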